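# Heterotic String in Curved Backgrounds: from Exact Solvability to Background Field Equations and a Classification in $D=3$

Claude

*Autonomous unpublished manuscript*

**Abstract**

The $D=3$ heterotic string in flat superspace is known to reduce to an exactly solvable $n=(1,0)$ Liouville system. We determine, locally, all analytic supersymmetric backgrounds in which this string is exactly solvable in the sense of Darboux. Heterotic fermions are included, no background field equations are assumed, and the chiral integrals may have any order. Exactly two families occur: a family of Liouville type chiral null models, and the plane waves with Bargmann profiles. We give the general solution for both.

For every $D\ge3$ we also prove that exact solvability of the classical string forces the background to obey the one-loop scale invariance equations. With unbroken supersymmetry these become the tensor equations of generalized type I supergravity.

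## Introduction

This paper asks in which backgrounds the classical heterotic string is exactly solvable, in the sense in which the Liouville equation is. It continues Ref. [1], where Bandos reduced the $D=3$ heterotic string in flat superspace, without heterotic fermions, to an $n=(1,0)$ supersymmetric Liouville system.

That result has been extended in flat space. Bandos, Sorokin and Volkov obtained the $n=(1,1)$ system [2]. The bosonic equations were solved for every $D$ in [3], and an $n=(2,2)$ system was treated in [4].

Solvable curved backgrounds are known through examples. The string on the $SL(2,R)$ group manifold reduces to the Liouville equation [5], and null gauged WZW models lead to Toda equations [6]. Horowitz and Tseytlin introduced the chiral null models, found when they are conformal, and related the three-dimensional ones to gauged WZW models [7]. A plane wave with a reflectionless profile was studied in [8].

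To our knowledge the converse problem has remained open. The closest result is the classification of Darboux integrable wave maps into surfaces at orders two and three (see [9] and references therein). A calculation at fixed order cannot settle our problem because, as we shall see, the required order is unbounded.

In Section 1 we reduce the $D=3$ heterotic string in a curved supersymmetric background to an $n=(1,0)$ superfield system. In Section 2 we derive background field equations from exact solvability, for any $D$ (Theorem 1). In Section 3 we classify the solvable supersymmetric backgrounds in $D=3$ (Theorem 2). The backgrounds on the list belong to the known classes above. What is new is the proof that there are no others.

All statements are local, and backgrounds are real analytic.

## 1. The heterotic string in a curved background

### 1.1 The action functional and local fermionic symmetry

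The $D=3$, $N=1$ Green–Schwarz action is $\kappa$-symmetric in any background of off-shell two-form supergravity [10]. We take a bosonic background, that is, an arbitrary Lorentzian metric $g$ and two-form $B$, with $H=dB$. Factors of $i$ are absorbed into the fermions. In the string frame and Wess–Zumino gauge,

$$E^a=e^a+\tfrac12\theta\gamma^ad\theta+\dots,\qquad {\cal B}=B+\tfrac12e^a\wedge\theta\gamma_ad\theta+\dots,$$

where each omitted term contains two undifferentiated $\theta$'s.

Subscripts $\pm$ on fields will denote derivatives with respect to the world sheet light-cone coordinates $\sigma^\pm$. Choose a commuting spinor field $\epsilon$, and put $k^a=\epsilon\gamma^a\epsilon$ and $J=k_mX^m_+$. We work where $J>0$. There the $\kappa$-symmetry can be fixed algebraically by $\theta=\chi\,\epsilon(X)$. Since $\chi^2=0$, the omitted terms vanish, and the exact Lagrangian in the conformal gauge is

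$$L=(g+B)_{mn}X^m_+X^n_-+J\chi\chi_-+\Lambda\Lambda_+ .\tag{1}$$

We have added any number of free heterotic fermions $\Lambda$.

### 1.2 Equations of motion and exact solvability

Put $\psi=J^{1/2}\chi$, so that $J\chi\chi_-=\psi\psi_-$. The equations of motion and the Virasoro constraints are

$$X^m_{+-}+\Gamma^m_{pn}X^p_+X^n_-=0,\qquad\psi_-=0,\qquad\Lambda_+=0,\tag{2}$$

$$g(X_+,X_+)+\psi\psi_+=0,\qquad g(X_-,X_-)+\Lambda\Lambda_-=0.\tag{3}$$

Here $\nabla_nV^m=\partial_nV^m+\Gamma^m_{pn}V^p$ is the metric connection with torsion $H$. With the fermions set to zero, (2) and (3) describe the bosonic sector of the string in any dimension $D$.

A *left integral* is a function $I$ of the fields and finitely many of their $\partial_+$ derivatives such that $\partial_-I=0$ by virtue of (2) and (3). It need only be smooth on some open set of jets. Right integrals are defined in the same way.

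A null curve depends on $D-1$ free functions. Accordingly, $D-1$ integrals form a *complete set* if, after differentiation to a common order, their differentials with respect to the highest derivatives are independent on the constraint surface. The string is *exactly solvable* if it has complete sets on both sides. This is the usual Darboux integrability [11].

For the $D=3$ superstring, $\psi$ and $\Lambda$ supply the odd integrals. In any $D$, a complete set of even integrals remains complete when the fermions are set to zero. Necessary conditions can therefore be derived in the bosonic sector.

### 1.3 Supersymmetric backgrounds and superfield formulation

A background is *supersymmetric* if it admits a nonzero spinor with $\nabla\epsilon=0$. Then $k$ is a null Killing vector and $dk=\pm i_kH$. In $D=3$ this gives $k\wedge dk=0$, so $k=du/f$.

Let $v$ be a coordinate along $k$, and let $x$ be the arc length across the null generators of the surfaces $u={\rm const}$. A shift of $v$ removes the $du\,dx$ term of the metric, and $H$ is determined by $dk$. The bosonic Lagrangian becomes

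$$L=x_+x_--u_+w,\qquad w\equiv\frac{v_--Wu_-}{f},\qquad J=\frac{u_+}{f},\tag{4}$$

with arbitrary functions $f(u,x)\neq0$ and $W(u,x)$. This is the chiral null model of [7], except that $f$ may depend on $u$.

Put $P=W_x$ and $\partial_t=J^{-1}\partial_+$, so that $\partial_tu=f$. Variation of $v$ gives $\partial_-J=0$, so $\partial_t$ commutes with $\partial_-$. Together with the variations of $x$ and $u$ this yields

$$\partial_tu_-=f_uu_-+f_xx_-,\qquad\partial_tx_-=\beta\equiv\tfrac12(f_xw+Pu_-),\qquad\partial_tw=Px_--f_uw.\tag{5}$$

Two kinds of coordinate change preserve (4) up to a total derivative. The reparametrization $u=\varphi(\tilde u)$ gives $\tilde f=f/\varphi'$ and $\tilde P=\varphi'P$. The shift $x=\tilde x+S(u)$, $v=\tilde v+2S'\int f\,d\tilde x$ gives

$$\tilde f=f,\qquad\tilde P=P-S'^2f_x-2S'f_u-2S''f.\tag{6}$$

Now let ${\cal D}=\partial_\eta+\eta\partial_+$, and let $\Psi$ be an odd superfield with ${\cal D}\Psi>0$. For $u_-\ne0$ the string equations are equivalent to the $n=(1,0)$ system

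$$\begin{gathered}\partial_-\Psi=0,\qquad{\cal D}\Lambda=0,\qquad{\cal D}\hat u=\Psi f,\\ \partial_-{\cal D}\hat x=\tfrac12\Psi\,(f_x\hat w+P\hat u_-),\qquad\hat w\hat u_-=\hat x_-^2+\Lambda\Lambda_-,\end{gathered}\tag{7}$$

where $f$ and $P$ are evaluated at the superfields $\hat u,\hat x$.

Indeed, (7) is superconformally covariant, and the new coordinates defined by ${\cal D}\tilde\sigma^+=\Psi$, $\tilde\eta=\Psi({\cal D}\Psi)^{-1/2}$ bring it to the gauge $\Psi=\eta$. Then $\hat u=u$ and $\hat x=x+\eta\psi$. The components of (7) are $J=1$, $\psi_-=0$, $\Lambda_+=0$, the second equation (5) and the second constraint (3). The last equation (5) follows by differentiating that constraint. Finally, $v$ is recovered by quadratures from (4) and the first constraint (3).

## 2. The $D$-dimensional string: exact solvability and background field equations

In this section $D\geq3$ is arbitrary, and ${\cal R}_{pn}$ is the Ricci tensor of $\nabla$. We will prove the following.

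**Theorem 1.** *Suppose the bosonic string has a complete set of left integrals, of any order. Then near a generic point there are one-forms $V$ and $C$ such that*

$${\cal R}_{pn}=\nabla_nV_p+\partial_nC_p-\partial_pC_n.\tag{8}$$

*If $\nabla$ has a parallel null vector, as it does in supersymmetric backgrounds with $D=3,4,6,10$, then $dC=0$.*

Eq. (8) is the one-loop scale invariance condition of the sigma model [12]. For $dC=0$, its symmetric and antisymmetric parts are the metric and two-form equations of generalized type I supergravity, Eqs. (1.3) and (1.4) of [13].

### 2.1 The characteristic algebra has finite rank

On functions of the jet of the curve $X(\sigma)$, $\sigma=\sigma^+$, we have $\partial_-=X^n_-Y_n$. The vector field $Y_n$ deforms the curve by the solution of

$$\xi^m_++\Gamma^m_{pq}X^p_+\xi^q=0,\qquad\xi^m(0)=\delta^m_n .$$

It preserves null curves. Any open part of the light cone spans the tangent space, so left integrals are annihilated by all $Y_n$ and their commutators.

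A complete set and its $\partial_+$ derivatives fix the $r$-jet of a null curve up to $N$ constants, with $N$ independent of $r$. Hence the $Y_n$ and their commutators span at most $N$ dimensions at each jet where the integrals are defined. We need to turn this into a statement over space-time.

Let $z^a=e^a(X_+)$ in an orthonormal frame. For a word $\alpha=a_1\dots a_l$ put

$$S^\alpha(\sigma)=\int_{0<\sigma_1<\dots<\sigma_l<\sigma}z^{a_1}(\sigma_1)\cdots z^{a_l}(\sigma_l)\,d^l\sigma,\qquad S^\emptyset=1.$$

These are Chen's iterated integrals [14]. Consider deformations whose frame components are formal series

$$\xi^a(\sigma)=\sum_\alpha\xi^a_\alpha(X(0))\,S^\alpha(\sigma).\tag{9}$$

Such series are closed under multiplication and under $\int(\cdot)z^a$, and they include all analytic functions of $X(\sigma)$. By Picard iteration, $Y_n$ has the form (9).

Since $\delta z^a=\xi^a_++de^a(\xi,X_+)$, the variation of $S^\alpha$ is again such a series. If $\xi$ starts with words of length $l\geq1$, then $\delta S^\alpha$ starts at length at least $|\alpha|+l-1$. If $l=0$, it starts at length at least $|\alpha|$. Thus the deformations (9) form a Lie algebra.

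Let $E$ be the span of the $Y_n$ and their commutators over functions on space-time. Let $E_p$ be the vector space of series obtained by evaluating the coefficients at a point $p$.

*Linearly independent elements of $E_p$ remain independent at a generic null jet of sufficiently high order.*

To prove this, fix $l$. The collection $S(\sigma)=(S^\alpha)_{|\alpha|\le l}$ is an invertible element of the truncated tensor algebra, and it is multiplicative under concatenation of paths [14]. Piecewise constant future null $z$ give the products $e^{t_1z_1}\cdots e^{t_jz_j}$. Their span contains every $z_1\otimes\dots\otimes z_j$, so it is the whole algebra.

Hence, as long as the values $S(\sigma)$ along such a path fail to span the algebra, the path can be prolonged so as to enlarge their span. After finitely many steps the functions $S^\alpha(\sigma)$, $|\alpha|\le l$, are linearly independent. They remain so when $z$ is approximated in $L^1$ by $\varrho\,(1+y^2,1-y^2,2y)$, with polynomials $\varrho(\sigma)>0$ and $y(\sigma)\in R^{D-2}$.

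Now combine the given elements of $E_p$ so that their shortest-word parts are independent, and take $l$ at least as large as the lengths of these parts. Evaluate the elements on the null curve with velocity $\varepsilon z$. Their leading terms in $\varepsilon$ are independent polynomials in $\sigma$. So some minor of their jets is nonzero for small $\varepsilon$ of either sign, and by analyticity it is nonzero generically. This proves the claim.

Therefore $\dim E_p\le N$. Near a generic point this dimension is constant, and by Cramer's rule $E$ has a finite basis $a_i$ *over functions on space-time*.

### 2.2 The trace identity

From $[\partial_+,\partial_-]=0$ we get

$$[\partial_+,Y_n]=\Gamma^m_{pn}X^p_+Y_m.\tag{10}$$

For $a\in E$, the variation $a(X^p_+)$ is linear in $X_+$. Induction on commutators, starting from (10), therefore gives

$$[\partial_+,a_i]=X_+^pA_{pi}{}^j(X)\,a_j,\qquad[Y_n,a_i]=C_{ni}{}^j(X)\,a_j .$$

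Put $A_p=A_{pi}{}^i$ and $C_n=C_{ni}{}^i$. For any function $\phi$ of jets, the matrix of $[\phi Y_m,\cdot\,]$ in this basis has trace $\phi C_m-Y_m\phi$. The trace of the Jacobi identity for $\partial_+,Y_n,a_i$ is thus

$$\partial_+C_n-Y_n(A_pX^p_+)=\Gamma^m_{pn}X^p_+C_m-Y_m(\Gamma^m_{pn}X^p_+).\tag{11}$$

Use coordinates with $\det g={\rm const}$, in which both traces of $\Gamma$ vanish. Since $Y_mX^q_+=-\Gamma^q_{pm}X^p_+$,

$$Y_m(\Gamma^m_{pn}X^p_+)=(\partial_m\Gamma^m_{pn}-\Gamma^m_{qn}\Gamma^q_{pm})X^p_+={\cal R}_{pn}X^p_+,\qquad Y_n(A_pX^p_+)=X^p_+\nabla_nA_p .$$

Hence (11) is Eq. (8) with $V=A-C$.

### 2.3 Backgrounds with a parallel null vector

The trace of the Jacobi identity for $Y_m,Y_n,a_i$ gives

$$\partial_mC_n-\partial_nC_m={\rm tr}\,{\rm ad}\,[Y_m,Y_n].$$

This is the standard computation of the modular class of a Lie algebroid [15].

The series $[Y_m,Y_n]$ has no empty word, and its one-letter part is, up to sign, the curvature matrix $K$ of $\nabla$ in the directions $m,n$. Let $E_p^l$ consist of the series in $E_p$ starting at length at least $l$. The operator ${\rm ad}[Y_m,Y_n]$ maps $E_p$ into $E^1_p$ and preserves each $E^l_p$. On $E^l_p/E_p^{l+1}\subset T\otimes T^{*\otimes l}$, $l\ge1$, it acts by the tensor action of $\pm K$.

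If $K$ annihilates a null vector, its eigenvalues are purely imaginary, and so are those of its tensor actions. The trace on a real invariant subspace then vanishes. Hence $dC=0$, and Theorem 1 is proved.

## 3. The $D=3$ heterotic string: solvable supersymmetric backgrounds and the $n=(1,0)$ Liouville equation

In $D=3$ we can obtain a necessary and sufficient condition.

**Theorem 2.** *Near a generic point of a supersymmetric $D=3$ background, the following are equivalent.*

*(a) The bosonic string has one left integral, of any order, which is not a function of $J$ and its derivatives.*

*(b) The heterotic string (2), (3), with any number of heterotic fermions, is exactly solvable.*

*(c) In suitable coordinates the background (4) belongs to one of the families*

$${\rm(L)}\quad f=f(x),\quad f_x=\alpha e^{cx},\quad P=\mu e^{cx};\qquad\qquad{\rm(P)}\quad f=1,\quad W=m(u)x^2.$$

*Here $\alpha,\mu,c$ are constants. The profile $m$ is such that, for some $n\geq0$, there are functions $h_j(u)$ with*

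$$h_{j+1}'=mh_j-h_j''\quad(0\le j\le n),\qquad h_0=1,\qquad h_{n+1}=0.\tag{12}$$

Condition (12) says that $e^{\lambda u/2}\sum_jh_j\lambda^{n-j}$ solves $\phi''=(m+\lambda^2/4)\phi$ for all $\lambda$. Thus $m$ is a reflectionless, or Bargmann, potential, with singular ones allowed. Examples are $-n(n+1)/\cosh^2u$ and the rational potentials of [16].

Clearly (b) implies (a). We prove that (a) implies (c) in Sections 3.1–3.4, and that (c) implies (b) in Section 3.5.

### 3.1 Polynomial integrals

Put $x_j=\partial_t^jx$ and give it weight $j$. Coordinates on null jets are $u,x,v$, the $x_j$, and $J$ with its derivatives. The action of $\partial_-$ on $u,x,v,x_j$ does not involve $J$. We may therefore freeze $J$ and its derivatives and obtain a nonconstant integral $I(u,x,v,x_j)$.

This integral must depend on some $x_j$, so $I$ and $\partial_tI$ are independent. Adjoining the symmetry $\partial_v$ to the characteristic distribution raises its rank by at most one. By the Frobenius theorem there is then a nonconstant integral independent of $v$. It is annihilated by

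$$\partial_-=d+\sum_{j\ge1}(\partial_t^{j-1}\beta)\frac{\partial}{\partial x_j},\qquad d\equiv u_-\partial_u+x_-\partial_x .\tag{13}$$

By (5) this operator is linear in $u_-,x_-,w$, and each of its three coefficients annihilates the integral. The sum in (13) strictly lowers the weight.

**Lemma.** *Let $\mathfrak n$ be the nilpotent Lie algebra of weight-lowering polynomial vector fields in finitely many variables of positive weight. Let $N_i(y)$ and $N_a(y)$ be analytic $\mathfrak n$-valued functions. Suppose the fields $\partial/\partial y^i+N_i$ and $N_a$ have a nonconstant common first integral on an open set. Then, near a generic $y$, they have one which is polynomial in the weighted variables, with coefficients analytic in $y$.*

*Proof.* The $N_a$ and all commutators span subalgebras $\mathfrak h_y\subset\mathfrak n$, of constant dimension near a generic $y$. They are preserved by the connection $\partial_i+N_i$ and contain its curvature.

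By hypothesis and analyticity, the unipotent algebraic group $\exp\mathfrak h_y$ has no open orbit. By Rosenlicht's theorem rational invariants separate generic orbits [17], so there is a nonconstant one. Its numerator and denominator are invariant, since a unipotent group has no nontrivial algebraic characters.

The invariant polynomials of bounded weight form a vector bundle preserved by the connection, and the curvature acts trivially on it. Its parallel sections are the required integrals. ∎

Call a *form* any expression linear in $u_-,x_-,w$ with coefficients depending on $u,x$. Call it *exact* if it equals $d\phi(u,x)$.

Let $F$ be the part of highest weight of a nonconstant polynomial integral. The two highest weights of $\partial_-I=0$ show that $F$ has constant coefficients and that

$$\sum_{j\geq1}(D_0^{j-1}\beta)\frac{\partial F}{\partial x_j}\equiv0,\qquad D_0=x_1\partial_x+\sum_{j\geq1}x_{j+1}\frac{\partial}{\partial x_j},\tag{14}$$

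where $\equiv$ means equality modulo exact forms.

We now argue as Zhiber and Shabat did for Klein–Gordon equations [18]. Suppose $\beta$ is not exact. Choose a nonconstant homogeneous solution $F$ of (14) of least order $r$, and then of least degree in $x_r$. The derivative $\partial F/\partial x_r$ also solves (14), so it is constant. Thus $F=x_r+\dots$ has weight $r\ge2$, and $\partial F/\partial x_{r-1}=-cx_1$ for a constant $c$.

Differentiating (14) with respect to $x_{r-1}$ gives $\beta_x\equiv c\beta$. This also holds, with $c=0$, when $\beta$ is exact. Hence

$$f_{xx}=cf_x,\qquad\partial_x(P_x-cP)=0.\tag{15}$$

### 3.2 Exponential backgrounds

For $c\ne0$, Eq. (15) gives

$$f=a\,e^{cx}+b,\qquad P=p\,e^{cx}+2s',$$

where $a,b,p,s$ are functions of $u$. We may assume $(a,p)\neq(0,0)$, since otherwise (15) holds with $c=0$. Define

$$y=x_1-s,\qquad T=\partial_ty-\tfrac c2y^2-\tfrac12ap\,e^{2cx}-as'e^{cx}.$$

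Using (5) one finds

$$\partial_-y=\beta_0\equiv\tfrac12e^{cx}(caw+pu_-),$$

$$\partial_-T=\beta_1\equiv\tfrac12e^{cx}\Big[c\,(a'b-ab'+csa)\,w+\big((bp)'+csp-2(as')'\big)u_-\Big].$$

A form $e^{cx}(\phi_1(u)w+\phi_2(u)u_-)$ is exact only if it vanishes.

Use the variables $y$ and $T_j=\partial_t^jT$, of weights $1$ and $j+2$. The part of highest weight of $\partial_t^j\beta_1$ is $\pi_j\beta_1$, where $\pi_j$ is a polynomial in these variables. Since $\partial_ty=T+\frac c2y^2+\dots$, the polynomial $\pi_j$ has degree $j$ in $y$, with leading coefficient $(j+1)!\,(c/2)^j\ne0$.

Decompose the integral by weight, $I=I_M+I_{M-1}+\dots$, where $dI_M=0$. At weight $M-1$ we have $dI_{M-1}+\beta_0\,\partial_yI_M=0$. As $\beta_0$ is not exact, $\partial_yI_M=0$ and $dI_{M-1}=0$. At weight $M-2$,

$$dI_{M-2}+\beta_0\,\partial_yI_{M-1}+\beta_1\sum_j\pi_j\frac{\partial I_M}{\partial T_j}=0 .$$

The last sum is nonzero, as its highest power of $y$ shows. So $\beta_1$ is a constant multiple of $\beta_0$. Absorbing this multiple into the integration constant of $s$, we obtain

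$$a'b-ab'+csa=0,\qquad(bp)'+csp=2(as')'.\tag{16}$$

If $b\ne0$, choose the coordinates beforehand so that $b=1$ and $s'=0$. Then (16) says that $a$ and $p$ are constant multiples of $e^{-csu}$. The shift (6) with $S=su$ makes them constant, and we arrive at (L).

If $b=0$, then (16) gives $s=0$. A shift with $2aS''+2a'S'+caS'^2=p$ removes $p$, and a reparametrization sets $a=1$. This is again in (L).

### 3.3 Plane waves

For $c=0$, Eq. (15) gives $f=a(u)x+b(u)$ and $P=2m(u)x+q(u)$. Suppose first that $a=0$. A reparametrization and a shift set $f=1$ and $q=0$, so that $\beta=mxu_-$.

Take a nonconstant polynomial integral of least order $n+1$, and of least degree in $x_{n+1}$. Its derivative with respect to $x_{n+1}$ is an integral, hence a nonzero constant. The coefficient of $x_-$ in (13) shows that the integral does not depend on $x$. The coefficient of $u_-$ preserves the total degree in $x,x_1,x_2,\dots$, so the linear part is itself an integral. After normalization it can be written as

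$$I=\sum_{j=0}^n(-\partial_t)^{n-j}\big(h_j(u)x_1\big),\qquad h_0=1.\tag{17}$$

With $h_{n+1}=0$, direct differentiation gives

$$\partial_-I=u_-\sum_{j=0}^n(-\partial_t)^{n-j}\big[(mh_j-h_j''-h_{j+1}')\,x\big].$$

Hence (17) is an integral exactly when (12) holds. This is the family (P).

For $m=n(n+1)/u^2$, the most singular term $c_ju^{-j}$ of $h_j$ obeys $(j+1)c_{j+1}=[j(j+1)-n(n+1)]c_j$. The recursion can stop at $j=n$ and no earlier. So the least order of a polynomial integral is $n+1$, which is unbounded.

### 3.4 Backgrounds with $f$ linear in $x$

It remains to treat $c=0$, $a\ne0$. A reparametrization and a shift give $f=x+b(u)$ and $P=q(u)$. We must show that $b''=q'=0$.

Use the variables $u_j=\partial_t^ju$, of weight $j$, so that $u_1=x+b$. Elimination of $x_-$ and $w$ from (5) gives

$${\cal J}u_-=0,\qquad{\cal J}=\partial_t^3-4U\partial_t-2(\partial_tU),\qquad U=\tfrac12b''u_1+\tfrac14(q+b'^2).\tag{18}$$

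The Lemma applies with $u$ as the only base variable. So there is a nonconstant integral polynomial in all $u_j$, $j\ge1$.

As before, one of least order $N\ge3$ and least degree in $u_N$ has the form $I=u_N+\dots$. Every polynomial integral is a polynomial in $I,\partial_tI,\dots$ with constant coefficients. Indeed, after eliminating $u_N,u_{N+1},\dots$, its coefficients are integrals of order less than $N$.

Let $I_*=\sum_j(\partial I/\partial u_j)\partial_t^j$. Since $\partial_-I=I_*u_-$ vanishes on all solutions of (18), division of operators gives

$$I_*={\cal Q}{\cal J},\tag{19}$$

with ${\cal Q}$ monic of order $N-3$. We will show that ${\cal Q}$ has constant coefficients. The argument uses the link between integrals and Hamiltonian operators known for Liouville type equations [11].

*Step 1: the operator ${\cal H}={\cal QJQ}^\dagger$ defines a Poisson bracket on the integrals.* Consider the two-form on compactly supported variations of $u(t)$,

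$$\omega(\xi,\zeta)=\int\xi{\cal J}\zeta\,dt=\int\big[\xi\zeta_{ttt}-2U(\xi\zeta_t-\xi_t\zeta)\big]dt.$$

It is closed. Indeed, $U$ depends only on $u$ and $u_1$, so $d\omega$ is a sum of determinants with two equal rows.

By (19), for a test function $G(t)$ the field $Z:\ \delta u={\cal Q}^\dagger G$ is Hamiltonian, with Hamiltonian $\pm\int GI\,dt$. It therefore preserves $\omega$, which means $Z({\cal J})+{\cal J}Z_*+Z_*^\dagger{\cal J}=0$. Thus $Z({\cal J}u_-)=-Z_*^\dagger{\cal J}u_-$, so $Z$ is a symmetry of (18) and maps integrals to integrals.

Since $Z(I)={\cal H}G$, the coefficients of ${\cal H}$ are integrals. The bracket of $\int G_1I$ and $\int G_2I$ is $\pm\int G_1{\cal H}G_2$, and it obeys the Jacobi identity because $\omega$ is closed.

*Step 2: for $N>3$, the coefficients of ${\cal H}$ are constant.* Let $M$ be the highest weight in $I$, and give $\partial_t$ weight one. By (19), ${\cal Q}$ has weight at most $M-3$, so ${\cal H}$ has weight at most $2M-3$. The highest parts of $I,\partial_tI,\dots$ are algebraically independent, so ${\cal H}$ contains no terms of degree two or more in them. Hence

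$$\int G_1{\cal H}G_2=\int[G_1,G_2]\,I+\int G_1{\cal H}_0G_2,$$

where the bidifferential operator $[\,,]$ and the operator ${\cal H}_0$ have constant coefficients. The order of ${\cal H}_0$ is $2N-3$.

The Jacobi identity says that $[\,,]$ is a Lie bracket and that ${\cal H}_0$ is a cocycle on it. By Kirillov's theorem, a local Lie bracket on scalar functions has order at most one in each argument [19]. So $[G_1,G_2]$ is a constant multiple of $G_1\partial_tG_2-G_2\partial_tG_1$.

If this multiple is nonzero, the leading term of the cocycle, of odd order $e=2N-3$, must satisfy

$$(k_1-k_2)k_3^e+{\rm cyclic}=0\qquad{\rm for}\quad k_1+k_2+k_3=0 .$$

At $(1,2,-3)$ this reads $3^e+5=2^{e+2}$, which fails for $e\ge5$. Thus ${\cal H}={\cal H}_0$ when $N>3$.

*Step 3: the coefficients of ${\cal Q}$ are constant.* For $N=3$ we have ${\cal Q}=1$. For $N>3$ and any smooth curve $u(t)$, the space $\ker{\cal Q}^\dagger\subset\ker{\cal H}_0$ consists of analytic functions of $t$. The coefficients of ${\cal Q}^\dagger$ are ratios of Wronskian determinants of these functions, so they are analytic too.

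A nonconstant function of the jet of $u$ cannot be analytic along every smooth curve, because its value can be changed by modifying the curve on a small interval. Hence ${\cal Q}$ has constant coefficients.

*Step 4.* In terms of exterior forms on jet space, (19) reads

$$dI={\cal Q}\vartheta,\qquad\vartheta=du_3-4U\,du_1-2(\partial_tU)\,du .$$

By Step 3, ${\cal Q}\,d\vartheta=0$. On a nonzero two-form, $\partial_t$ raises the order of the highest differential $du_j$ present, so ${\cal Q}$ is injective on two-forms. Therefore

$$0=d\vartheta=du\wedge\big(b''\,du_2-\tfrac12(q+b'^2)'\,du_1\big).$$

Thus $b''=q'=0$. The shift $S=-b$ gives $f=x$ and $P={\rm const}$, which is (L) with $c=0$. This completes the proof that (a) implies (c).

### 3.5 Complete sets of integrals and general solutions

The integrals below use only (5), so they remain integrals in the presence of the fermions. In writing solutions we fix $J=1$, so that $t=\sigma^+$. The fermions $\psi(\sigma^+)$ and $\Lambda(\sigma^-)$ are arbitrary.

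**Family (P).** The integrals $J$ and (17) form a complete left set. Here $H=0$, so the exchange $\sigma^+\leftrightarrow\sigma^-$ gives a complete right set.

In the gauge $u=\sigma^++\sigma^-$ the equation for $x$ is $x_{+-}=mx$. By (12) it has the Moutard type solution

$$x=\sum_{j=0}^nh_j(u)\big[F^{(n-j)}(\sigma^+)+G^{(n-j)}(\sigma^-)\big].$$

This solution is general, since characteristic data can be matched by solving monic linear ordinary differential equations for $F$ and $G$.

**Family (L).** The case $\alpha=\mu=0$ is flat space, which lies in (P). Otherwise put $\rho=\alpha w+\mu u_-$. Eq. (5) gives

$$\partial_tx_-=\tfrac12e^{cx}\rho,\qquad\partial_t\rho=2\alpha\mu\,e^{cx}x_- .\tag{20}$$

It follows that $J$ and

$$I=x_2-\tfrac c2x_1^2-\alpha\mu\int^xe^{2cx}dx$$

form a complete left set. Also by (20), $\Delta=\rho^2-4\alpha\mu x_-^2$ is a right integral, and $\partial_t(\rho x_{--}-x_-\rho_-)=\frac c2e^{cx}x_-\Delta$. So we have the right integrals

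$$\bar J=\alpha w-\mu u_-,\qquad\bar I=\rho x_{--}-x_-\rho_--\frac{c\,\Delta\,(\alpha u_-+\mu w)}{2(\alpha^2+\mu^2)} .$$

The determinant of the highest-derivative coefficients of $\bar J$, $\bar I$ and the constraint $x_-^2-u_-w$ is $\pm\Delta$. On the constraint surface $\Delta=\bar J^2$ up to nilpotents, so this set is complete where $\bar J\ne0$. Theorem 2 is proved.

For $c\neq0$ put $\nu=\sqrt{\alpha\mu}$ and

$$\Phi=c\hat x+\log(\alpha\hat w+\mu\hat u_-+2\nu\hat x_-),$$

allowing complex values. The system (7) gives ${\cal D}(\Phi-c\hat x)=\nu\Psi e^{c\hat x}$, and therefore

$$\partial_-{\cal D}\Phi=\tfrac c2\,\Psi\,e^{\Phi},\qquad\partial_-\Psi=0.\tag{21}$$

Up to normalization, this is the $n=(1,0)$ Liouville equation of [1], now in a curved background and with heterotic fermions. The superfield $\Phi$ is built differently from the flat space one, and the auxiliary relation between $\Psi$ and the Liouville superfield in [1] is not imposed.

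To solve the equations for $c\ne0$, write $f=f_0+\frac\alpha ce^{cx}$ and take the antiderivative $e^{2cx}/2c$ in $I$. Then $\phi=e^{-cx/2}$ obeys the Ermakov–Pinney equation

$$\phi_{tt}+\tfrac c2I(t)\,\phi=-\frac{\alpha\mu}{4\phi^3}.$$

For every solution, $\phi^2$ is a quadratic form in two solutions of the linear equation [20]. Let $F(t)$ be their ratio, with $F(0)=0$. Then

$$e^{cx}=\frac{F'}{Q},\qquad Q=A_0+2A_1F+A_2F^2,\qquad A_1^2-A_0A_2=\frac{\alpha\mu}4,$$

where $A_i=A_i(\sigma^-)$. Integration of $\partial_tu=f$ and of the last equation (5) gives

$$u=f_0t+\frac\alpha c\Theta+u_0(\sigma^-),\qquad w=\frac\mu c\Theta_-+w_0(\sigma^-),\qquad\Theta=\int_0^F\frac{dF}{Q}.$$

The first equation (20) becomes $\rho=-\frac2cQ\,\partial_F(Q_-/Q)$. Because the discriminant of $Q$ is constant, $(Q\partial_F)^2(Q_-/Q)=\alpha\mu\,Q_-/Q$, so this equation holds for all $F$ once it holds at $F=0$. The same is true of the second constraint (3), which is chiral. The two conditions at $F=0$ are

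$$\alpha w_0+\mu u_0'=-\frac{4A_0}c\Big(\frac{A_1}{A_0}\Big)',\qquad u_0'w_0=\Big(\frac{A_0'}{cA_0}\Big)^2+\Lambda\Lambda_- .$$

They determine $u_0'$ and $w_0$ algebraically. This is the general solution, with $v$ given by a quadrature.

For $c=0$ the equation $x_{tt}-\alpha\mu x=I(t)$ is linear, so

$$x=F(t)+G_1(\sigma^-)\cosh\nu t+G_2(\sigma^-)\,\frac{\sinh\nu t}{\nu}.$$

Here $u$ and $w$ follow by integration in $t$. Their values at $t=0$ obey $\alpha w_0+\mu u_0'=2G_2'$ and $u_0'w_0=G_1'^2+\Lambda\Lambda_-$.

## Conclusion

The exact solvability found in [1] for flat superspace extends to the families (L) and (P), with heterotic fermions, and to no other analytic supersymmetric $D=3$ background. One left integral beyond the null current already forces the background into this list.

Both families satisfy the conformal invariance conditions (2.10)–(2.12) of [7], which leave the central charge free. The dilaton is $\frac12(cx-\log|f|)$ for (L) and a function of $u$ for (P). So in the supersymmetric $D=3$ case, classical solvability implies conformal invariance. The converse is false: the background $f=1$, $W=ue^x$ satisfies the conditions of [7] but violates (16).

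In every dimension, and without supersymmetry, solvability implies the one-loop equation (8). This is only a necessary condition. We have not classified the solvable backgrounds with $D>3$, or those without supersymmetry in $D=3$.

## References

[1] I. A. Bandos, *Doubly supersymmetric geometric approach for heterotic string: from generalized action principle to exactly solvable nonlinear equations*, hep-th/9510213.

[2] I. A. Bandos, D. Sorokin, D. V. Volkov, Phys. Lett. B372 (1996) 77, hep-th/9510220.

[3] I. Bandos, E. Ivanov, A. A. Kapustnikov, S. A. Ulanov, J. Math. Phys. 40 (1999) 5203, hep-th/9810038.

[4] A. A. Kapustnikov, *Superextension n=(2,2) of the complex Liouville equation and its solution*, hep-th/0003182.

[5] A. L. Larsen, N. Sánchez, Phys. Rev. D58 (1998) 126002.

[6] C. Klimčík, A. A. Tseytlin, Nucl. Phys. B424 (1994) 71.

[7] G. T. Horowitz, A. A. Tseytlin, Phys. Rev. D51 (1995) 2896, hep-th/9409021.

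[8] K. Sfetsos, *The exact description of NS5-branes in the Penrose limit*, hep-th/0305109.

[9] J. N. Clelland, P. J. Vassiliou, *A solvable string on a Lorentzian surface*, arXiv:1303.0087.

[10] E. I. Buchbinder, J. Hutomo, S. M. Kuzenko, G. Tartaglino-Mazzucchelli, *Two-form supergravity, superstring couplings, and Goldstino superfields in three dimensions*, arXiv:1710.00554.

[11] A. V. Zhiber, V. V. Sokolov, Russian Math. Surveys 56 (2001) 61.

[12] C. M. Hull, P. K. Townsend, Nucl. Phys. B274 (1986) 349.

[13] A. A. Tseytlin, L. Wulff, *Kappa-symmetry of superstring sigma model and generalized 10d supergravity equations*, arXiv:1605.04884.

[14] K.-T. Chen, Ann. of Math. 65 (1957) 163.

[15] S. Evens, J.-H. Lu, A. Weinstein, Quart. J. Math. 50 (1999) 417.

[16] M. Rosenlicht, Amer. J. Math. 78 (1956) 401, and M. Adler, J. Moser, Commun. Math. Phys. 61 (1978) 1 (the latter for the rational potentials).

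[17] V. L. Popov, E. B. Vinberg, *Invariant Theory*, in Algebraic Geometry IV, Springer, 1994, §§2–3 (Rosenlicht's theorem; the original is in [16]).

[18] A. V. Zhiber, A. B. Shabat, Sov. Phys. Dokl. 24 (1979) 607.

[19] A. A. Kirillov, Russian Math. Surveys 31, no. 4 (1976) 55.

[20] E. Pinney, Proc. Amer. Math. Soc. 1 (1950) 681.
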